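\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[2]{\renewcommand{\reptitle}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rank}{rank}

\title{Quantum Lefschetz, quantum Serre duality, and base loci}
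\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract}: Let $Z$ be the zero locus of a transverse section of a vector bundle $E$ on a projective orbifold $X$. We ask whether the genus-zero Gromov--Witten invariants of $Z$ with ambient insertions can be recovered from those of $X$, or of $E^\vee$, when $E$ is not convex. The answer is no, even for an ample line bundle. We construct two polarized orbifolds with isomorphic twisted Gromov--Witten theories in all genera whose hypersurfaces have different three-point invariants. We then prove that all of the missing information lies over the base locus of $E$. With no assumption of convexity or splitting, and for any number of twisted insertions, the ambient invariants of $Z$ are determined by those of $X$ and by local invariants of the base locus. For orbifolds with isolated singularities, this gives a quantum Lefschetz theorem for every bundle whose pushforward to the coarse space is globally generated.

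\tableofcontents

\section{Introduction}

Let $X$ be a smooth Deligne--Mumford stack with projective coarse space, and let $Z\subset X$ be cut out by a transverse section of a vector bundle $E$. The quantum Lefschetz principle says that the genus-zero Gromov--Witten invariants of $Z$, with insertions restricted from $X$, can be recovered from the invariants of $X$. Quantum Serre duality says that they can be recovered from those of the total space $E^\vee$. In this paper we study how much of these two principles survives when $E$ is not convex.

\subsection{History}

For convex bundles both principles are theorems. They go back to Givental \cite{Giv}, and they follow in general from functoriality of the virtual class \cite{KKP} and quantum Riemann--Roch \cite{CG,Tse}. Formulations in terms of quantum $D$-modules appear in \cite{IMM,Sho}.

On an orbifold, convexity is rare. Coates, Gholampour, Iritani, Jiang, Johnson and Manolache \cite{CGIJJM} showed that the virtual class of an ample orbifold hypersurface need not be obtained by capping the ambient virtual class with a cohomology class. Their examples have degree zero. They rule out the usual formula, but not a more elaborate one, and \cite[\S6]{CGIJJM} leaves open the relation between the invariants of $Z$ and the twisted invariants of $X$.

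Several partial answers have been found since. Wang \cite{Wa19}, Gu\'er\'e \cite{Gue} and Janda--Sultani--Zhou \cite{JSZ} compute invariants of non-convex complete intersections in toric stacks or weighted projective stacks; see also \cite{SW}. For sums of semi-positive line bundles on a general orbifold, Wang \cite{Wa23} produces families of points on the Lagrangian cone of $Z$. Heath and Shoemaker \cite{HS} prove quantum Serre duality for two-pointed quasimaps to GIT quotients when $E$ is weakly convex. By wall-crossing they then identify the Gromov--Witten fundamental solutions of $Z$ and $E^\vee$ along the images of the mirror maps.

These results suggest that, for a positive bundle on any orbifold, some formula should recover the whole ambient theory of $Z$. We show that there is no such formula, and we prove a statement that replaces it.

\subsection{Base loci}

The \emph{base locus} of a space of sections $V\subset\Gamma(X,E)$ is the locus where $V$ fails to generate $E$. It contains every point whose isotropy group acts nontrivially on $E$. If it is nowhere dense, it can be removed by a sequence of blow-ups
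\[
X_m\to\dots\to X_0=X
\]
along smooth centres lying over it, each followed by an elementary modification of the bundle (\S\ref{s:resolve}). The zero locus of a general section undergoes a parallel sequence of blow-ups.

The \emph{local invariants} of such a resolution are the genus-zero relative invariants of the pairs $(\PP(N\oplus\cO),\PP(N))$, where $N$ is the normal bundle of one of these centres or exceptional divisors. These pairs map to the base locus, and they involve only an infinitesimal neighbourhood of it.

\subsection{Results}

Our first result is that an ample hypersurface can have quantum corrections when the ambient orbifold has none.

\begin{restated}{Theorem}{t:invisible}
For every $n\ge2$ there is an $n$-dimensional Gorenstein orbifold $X$, which is a complete intersection in $\PP(1,3,4,\dots,4)$, and a smooth hypersurface $Z\in|\cO_X(1)|$ with the following properties.
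\begin{enumerate}
\item The virtual classes of $X$ in nonzero degree vanish in genus zero. If $n\ge3$ they vanish in every genus.
\item $Z$ has a nonzero three-point genus-zero invariant of nonzero degree with ambient insertions.
\end{enumerate}
\end{restated}

For $n=4$ the invariant in (2) is $6\cdot2875$. One might still hope to recover such a number from characteristic classes. The next result excludes this, and with it every possible change of variables.

\begin{restated}{Theorem}{t:twins}
There are four-dimensional Gorenstein orbifolds $X,X'$, ample line bundles $L,L'$, smooth hypersurfaces $Z\in|L|$ and $Z'\in|L'|$, and an isomorphism $\Phi$ between the classical data of $(X,L)$ and of $(X',L')$, with the following properties.
\begin{enumerate}
\item $\Phi$ identifies all descendant and twisted Gromov--Witten invariants of $X$ and $X'$ in all genera. In particular it identifies the equivariant theories of $L^\vee$ and $L'^\vee$.
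\item A three-point genus-zero ambient invariant of $Z$ equals $24$, and the corresponding invariant of $Z'$ equals $0$.
\end{enumerate}
\end{restated}

Here ``classical data'' means the cohomology rings of all sectors with their characteristic classes. Below, ``computable'' means given by a finite recursion that respects curve classes and whose coefficients are classical. Both terms are defined in \S\ref{s:computable}. Our main positive result shows that the base locus is the only source of failure.

\begin{restated}{Theorem}{t:main}
Let $E$ be a vector bundle on an orbifold $X$. Let $V\subset\Gamma(X,E)$ have nowhere dense base locus and contain a transverse section, with zero locus $Z$. Then the genus-zero ambient invariants of $Z$ are computable from the genus-zero invariants of $X$ and the local invariants of any resolution of the base locus. The same holds with the equivariant invariants of $E^\vee$ in place of the invariants of $X$.
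\end{restated}

The theorem allows descendants, any number of twisted insertions, non-abelian isotropy groups and non-split bundles. It does not require a GIT presentation. In the following case the local invariants depend only on representations of finite groups, and we recover the quantum Lefschetz principle itself.

\begin{restated}{Corollary}{c:isolated}
Suppose that the pushforward of $E$ to the coarse space of $X$ is globally generated, and that the isotropy group $G_x$ acts nontrivially on $E_x$ at only finitely many points $x$. Let $Z$ be the zero locus of a transverse section. Then the genus-zero ambient invariants of $Z$ are computable from the genus-zero invariants of $X$. The coefficients depend only on the classical data of $(X,E)$ and of the inclusions $BG_x\subset X$, and on the representations $T_xX$ and $E_x$ of the groups $G_x$.
\end{restated}

\subsection{Hypotheses and methods}

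For $n=2$, the orbifold of Theorem~\ref{t:invisible} has isolated singularities. So global generation cannot be replaced by ampleness in Corollary~\ref{c:isolated}. Our examples are not Fano, and we do not know whether ampleness suffices when $X$ is Fano. Theorem~\ref{t:main} gives a recursion, not a closed formula.

The proof of Theorem~\ref{t:main} carries the invariants of $X$ up to $X_m$, applies the convex theorem there, and carries the result down to $Z$. Both passages invert a degeneration formula. That method is due to Maulik--Pandharipande \cite{MP} and Hu--Li--Ruan \cite{HLR}. It was extended to symplectic orbifolds by Chen--Du--Hu \cite{CDH} and Chen--Du--Wang \cite{CDW}. Proposition~\ref{p:invert} is an algebraic genus-zero form of their correspondence. We prove it in full because we need a refinement that never leaves the ambient cohomology. The jet bundles in its proof are modelled on those of Gathmann \cite{Gat}.

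\section{Preliminaries}

In this section we fix notation and state the results that we will quote.

\subsection{Orbifolds and their invariants}

An \emph{orbifold} is a smooth Deligne--Mumford stack over $\C$ with projective coarse space. Cohomology has complex coefficients unless otherwise indicated. We write $\cH(X)$ for the cohomology of the rigidified inertia stack, and identify it by pullback with that of the inertia stack. The components of these stacks are the \emph{sectors}.

Invariants are integrals over the moduli stacks of \cite{AGV}, with $\psi$-classes taken on the coarse curve. An \emph{insertion} is an element of $\cH(X)[\psi]$. \emph{Twisted} invariants also contain characteristic classes of $R\pi_*f^*E$ or $R\pi_*f^*E^\vee$. The equivariant invariants of the total space $E^\vee$ are those twisted by the inverse equivariant Euler class of $R\pi_*f^*E^\vee$.

A section $s$ of $E$ is \emph{transverse} if $ds$ is surjective along its zero locus $Z$. A class in $\cH(Z)$ is \emph{ambient} if it is restricted from $\cH(X)$. An \emph{ambient invariant} of $Z$ of class $\beta\in H_2(X,\Q)$ has ambient insertions and is summed over all curve classes of $Z$ that map to $\beta$.

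\subsection{Computability}\label{s:computable}

Consider a finite diagram of orbifolds over $X$, with representable maps and with some vector bundles. Its \emph{classical data} consist of:
\begin{itemize}
\item the cohomology rings of the sectors, with their integration maps, their orders and the inversion involution;
\item the pullback and pushforward maps between these rings;
\item the ranks and Chern classes of the eigenbundles of the given bundles and of the tangent bundles.
\end{itemize}

\begin{definition}\label{d:computable}
One collection of invariants is \emph{computable} from another if each invariant in the first collection is a polynomial in those of the second, subject to two conditions. The coefficients are determined by the classical data. In every monomial, the curve classes of the factors add up in $H_2(X,\Q)$ to the class of the given invariant.
\end{definition}

This relation is transitive.

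\subsection{Globally generated bundles}

\begin{proposition}[\cite{KKP,CG,Tse}]\label{p:convex}
If $E$ is globally generated, then the genus-zero ambient invariants of $Z$ are computable from the genus-zero invariants of $X$.
\end{proposition}

\begin{proof}
A quotient of a trivial bundle on a genus-zero twisted curve has no $H^1$, so $E$ is convex. The ambient invariants of $Z$ are therefore the invariants of $X$ twisted by $e(\pi_*f^*E)$ \cite[\S5]{CGIJJM}. This Euler class is a polynomial in Chern characters. Tseng's Riemann--Roch formula \cite{Tse} removes these one at a time, in exchange for descendant insertions and boundary terms.
\end{proof}

We use two theorems of Deligne \cite[4.1.1, 4.2.6]{Del} about a smooth projective family over a smooth connected variety. The monodromy on the cohomology of a fibre is semisimple. The invariant classes are exactly those restricted from a smooth compactification of the total space. Both theorems hold for orbifolds, whose coarse spaces are rational homology manifolds. By the first, the Poincar\'e pairing is nondegenerate on the invariant classes.

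\begin{lemma}\label{l:deligne}
Let $V\otimes\cO_B\to F$ be a surjection of vector bundles on an orbifold $B$. Let $U\subset V$ be a nonempty Zariski open set of transverse sections, and let $C$ be the zero locus of one of them. Then $\cH(C)^{\pi_1(U)}$ is the image of $\cH(B)$.
\end{lemma}

\begin{proof}
Isotropy groups act trivially on $F$, so the inertia stack of $C$ is the zero locus of the same section on the inertia stack of $B$. Over each sector of $B$, the universal zero locus is the total space of the vector bundle $\ker(V\otimes\cO\to F)$. It has a smooth compactification, and its cohomology is that of the sector. Now apply Deligne's second theorem.
\end{proof}

\subsection{The degeneration formula}\label{s:degeneration}

We use the relative invariants of Abramovich--Fantechi \cite{AF}. Let $D$ be a smooth divisor in an orbifold. The \emph{contact order} of a relative marking is its intersection multiplicity $k$ with $D$. This is a positive rational number with bounded denominator. The marking evaluates in a sector of $D$ on which the age of the normal bundle is congruent to $k$ modulo $\ZZ$. Let $\cH_k(D)$ be the cohomology of the union of these sectors. A \emph{relative insertion} is an element of $\prod_{k>0}\cH_k(D)$.

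Suppose that an orbifold degenerates, with smooth total space, to a union of two orbifolds meeting transversally along $D$. Take insertions defined on the total space. In genus zero, the main theorem of \cite{AF} and deformation invariance express an invariant of the general fibre as a sum over bipartite trees. Each vertex carries a curve class and some of the markings, and contributes a relative invariant of one of the two pieces. Each edge carries a contact order $k$, and contributes $k$ times the inverse of the Poincar\'e pairing of $D$. Each tree is divided by the order of its automorphism group. We suppress Koszul signs.

\section{Ample hypersurfaces}

In this section we prove Theorems~\ref{t:invisible} and~\ref{t:twins}. We construct a hypersurface $Z$ that is a root stack, inside an orbifold $X$ whose twisted sectors all have age one.

\subsection{The construction}\label{s:construction}

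Let $M$ be a smooth projective variety of dimension $n\ge2$ with a very ample line bundle $H$. Choose $a\in\Gamma(M,H)$ and $b\in\Gamma(M,H^3)$ whose zero loci $Y_a$ and $Y_b$ are smooth and meet transversally. Put $\Delta=Y_a\cap Y_b$.

Let $\rho:X\to M$ be the stack that classifies a line bundle $L$, an isomorphism $L^4\cong H$, and sections
\begin{equation}\label{e:X}
u\in\Gamma(L),\quad v\in\Gamma(L^3)\qquad\text{with}\qquad u^4=a,\quad v^4=b.
\end{equation}
Locally, $X$ is the quotient of the smooth variety $\{u^4=a,\ v^4=b\}$ by $\mu_4$, acting on $(u,v)$ with weights $(1,-1)$. Hence $X$ is a Gorenstein orbifold. Its stacky locus is the $\mu_4$-gerbe $\mathcal G=\{u=v=0\}$ over $\Delta$. All twisted sectors have age one, and
\[
\cH(X)=H^*(X)\oplus H^*(\Delta)^{\oplus3}.
\]
The coarse space $\underline X$ is the cyclic cover $(uv)^4=ab$ of $M$, so $L$ is ample. We also write $H$ for $c_1(H)$. The logarithmic tangent bundle of $(X,\{uv=0\})$ is pulled back from that of $(M,Y_a+Y_b)$. Therefore
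\begin{equation}\label{e:chern}
c(T_X)=\rho^*\left(c(T_M)\,\frac{(1+H/4)(1+3H/4)}{(1+H)(1+3H)}\right),
\qquad K_X=\rho^*(K_M+3H).
\end{equation}

Let $Z=\{u=0\}\in|L|$. On $Z$, giving $L$ is equivalent to giving the fourth root $L^3=H\otimes L^{-1}$ of $H^3$. So $Z$ is the fourth root stack of $Y_a$ along $\Delta$, in the sense of \cite{AGV,Cad}. The stacks $Z$ and $X$ have the same twisted sectors, but in $Z$ their ages are $1/4$, $1/2$ and $3/4$. Let $\theta\in\cH(Z)$ be the identity class of the sectors of age $1/4$. It is ambient.

\subsection{The invariants}

\begin{lemma}\label{l:vanish}
Suppose that $(K_M+3H)\cdot C>n-3$ for every curve $C\subset M$. Then the genus-zero virtual classes of $X$ vanish in nonzero degree. If $n\ge3$, the same holds in every genus.
\end{lemma}

\begin{proof}
Let $\beta\ne0$ be the class of a stable map. The virtual class is pulled back under the map that forgets the untwisted markings \cite[\S8]{AGV}. So we may assume that every marking is twisted. Each marking then has age one, and the virtual dimension is
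\[
(n-3)(1-g)-(K_M+3H)\cdot\rho_*\beta .
\]
The coarse curve maps to $M$, so $\rho_*\beta$ is the class of a nonzero effective cycle with integer coefficients. The virtual dimension is therefore negative in the stated cases.
\end{proof}

A \emph{line} is a curve of $H$-degree one. Its $L$-degree is $1/4$.

\begin{lemma}\label{l:lines}
Suppose that $Y_a$ contains exactly $N$ lines, that $H^0$ and $H^1$ of $N_{\ell/Y_a}$ vanish for each such line $\ell$, and that $Y_b$ meets each of them transversally. Then
\[
\sum_{L\cdot\beta=1/4}\langle\theta,\theta,\theta\rangle^Z_{0,\beta}=6N.
\]
\end{lemma}

\begin{proof}
Let $f:C\to Z$ be a three-pointed genus-zero twisted stable map of $L$-degree $1/4$. One component $C_0$ of $C$ has coarse space mapping isomorphically onto a line $\ell\subset Y_a$. All other components are contracted.

The section $b|_\ell$ has three simple zeros, and it becomes a fourth power on $C_0$. So $C_0$ is stacky at these three points, and each of them is a marking or a node. A contracted tree attached to $C_0$ must carry at least two markings. There are only three markings, so no such tree occurs. By representability, $C=\ell\times_{Y_a}Z$. Its markings are its three stacky points, in any order, and each has age $1/4$. The moduli stack thus has $6N$ points, and none of them has nontrivial automorphisms.

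Let $\Sigma\subset C$ be the union of the markings. Deformations and obstructions of $f$ are given by $H^0$ and $H^1$ of the cokernel of $T_C(-\Sigma)\to f^*T_Z$. This cokernel is an extension of the pullback of $N_{\ell/Y_a}$ by $T_C|_\Sigma$. The first sheaf has no cohomology by assumption. The second has none because the isotropy groups act nontrivially on it. Hence each point contributes $1$.
\end{proof}

\begin{theorem}\label{t:invisible}
For every $n\ge2$ there is an $n$-dimensional Gorenstein orbifold $X$, which is a complete intersection in $\PP(1,3,4,\dots,4)$, and a smooth hypersurface $Z\in|\cO_X(1)|$ with the following properties.
\begin{enumerate}
\item The virtual classes of $X$ in nonzero degree vanish in genus zero. If $n\ge3$ they vanish in every genus.
\item $Z$ has a nonzero three-point genus-zero invariant of nonzero degree with ambient insertions.
\end{enumerate}
\end{theorem}

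\begin{proof}
Let $x_0,\dots,x_n,a$ be coordinates on $\PP^{n+1}$. Let $M=\{F(x,a)=0\}$ be a general hypersurface of degree $2n-3$, let $H=\cO(1)$, and let $b$ be a general cubic. Then \eqref{e:X} gives
\[
X=\{F(x,u^4)=0,\ v^4=b(x,u^4)\}\subset\PP(1,3,4,\dots,4),\qquad L=\cO_X(1).
\]
We have $K_M+3H=(n-2)H$, so Lemma~\ref{l:vanish} gives (1).

The variety $Y_a$ is a general hypersurface of degree $2n-3$ in $\PP^n$. Its scheme of lines is finite, reduced and nonempty \cite[\S V.4]{Kol96}, and $\chi(N_{\ell/Y_a})=0$. So Lemma~\ref{l:lines} gives (2).
\end{proof}

\begin{remark}\label{r:K3}
For $n=2,3,4$ the invariant equals $6$, $6\cdot27$ and $6\cdot2875$. For $n=2$, $X$ is the orbifold K3 surface of degree $12$ in $\PP(1,3,4,4)$. It has three $A_3$ points, and $Z$ is a rational curve through all three.
\end{remark}

\subsection{Two orbifolds with the same theory}

We now apply the construction to two polarizations of one variety. Let $S$ be the blow-up of a smooth quartic surface at three points. Write $h$ for the hyperplane class and $e_1,e_2,e_3$ for the exceptional curves, so that $K_S=e_1+e_2+e_3$. Put
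\[
H_S=11h-e_1-4e_2-4e_3,\qquad H'_S=11h-2e_1-2e_2-5e_3 .
\]
Each of these has the form $2h+\sum m_i(h-e_i)$ with all $m_i>0$. Both are very ample, because $h$ and the three classes $h-e_i$ embed $S$ in $\PP^3\times(\PP^2)^3$. Set
\[
M=S\times\PP^2,\qquad H=H_S\boxtimes\cO(2),\qquad H'=H'_S\boxtimes\cO(2).
\]
Choose general sections $a,b$ and $a',b'$, and let $(X,L,Z)$ and $(X',L',Z')$ be the results of \S\ref{s:construction}.

\begin{lemma}\label{l:sigma}
The graded ring $H^*(M,\ZZ)$ has an automorphism $\sigma$ that preserves the integration map and $c(T_M)$ and sends $H$ to $H'$.
\end{lemma}

\begin{proof}
It is enough to find an isometry of $H^2(S,\ZZ)$ that fixes $K_S$ and sends $H_S$ to $H_S'$. The lattice $\Lambda=K_S^\perp$ is the sum of the K3 lattice and $A_2(-1)$. It is even and contains two orthogonal hyperbolic planes. The vectors
\[
H_S+3K_S=11h+2e_1-e_2-e_3,\qquad H'_S+3K_S=11h+e_1+e_2-2e_3
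\]
lie in $\Lambda$ and have the same square. Each of them pairs to $11$ with some vector of the K3 lattice and to $3$ with some vector of $A_2(-1)$. So both have divisibility one.

Eichler's criterion \cite[Proposition~3.3]{GHS} says that in such a lattice, two vectors of the same square and of divisibility one are related by an isometry acting trivially on the discriminant group. This isometry extends to $H^2(S,\ZZ)$ by the identity on $K_S$.
\end{proof}

\begin{lemma}\label{l:Phi}
The automorphism $\sigma$ extends to an isomorphism $\Phi$ between the classical data of $(X,L)$ and of $(X',L')$, compatible with restriction to the twisted sectors.
\end{lemma}

\begin{proof}
The deck group $\mu_4$ of $\underline X\to M$ gives a splitting $H^*(X)=H^*(M)\oplus W$, where $W$ is the sum of the nontrivial eigenspaces. The deck group fixes the ramification locus pointwise. So $W$ is a summand of the compactly supported cohomology of the complement of that locus, which is a smooth affine fourfold. Hence $W$ vanishes in degrees below $4$, and by Poincar\'e duality it also vanishes in degrees above $4$.

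It follows that $W$ is annihilated by $H^{>0}(M)$ and that the pairing on $W$ is symmetric and nondegenerate. Also $W$ restricts to zero on $\Delta$. Its dimension is $3\chi(M\setminus(Y_a\cup Y_b))$, which is a characteristic number of $(M,H)$. By Lemma~\ref{l:sigma}, $\dim W=\dim W'$. So $\sigma$, together with any isometry $W\to W'$, gives a ring isomorphism $H^*(X)\to H^*(X')$.

By the Lefschetz theorems, the surface $\Delta$ is connected and has no odd cohomology, and there is an orthogonal splitting $H^2(\Delta)=H^2(M)\oplus W_\Delta$. The dimension of $W_\Delta$ is determined by $b_2(M)$ and $\chi(\Delta)$, so it equals that of $W_{\Delta'}$. We obtain in the same way a ring isomorphism $H^*(\Delta)\to H^*(\Delta')$, compatible with integration and with restriction from $X$.

Finally, $c_1(L)=H/4$, the class $c(T_X)$ is given by \eqref{e:chern}, and $T_X|_{\mathcal G}=T_\Delta\oplus L\oplus L^3$. So all the relevant Chern classes are universal polynomials in $H$ and $c(T_M)$, and they are preserved.
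\end{proof}

\begin{theorem}\label{t:twins}
There are four-dimensional Gorenstein orbifolds $X,X'$, ample line bundles $L,L'$, smooth hypersurfaces $Z\in|L|$ and $Z'\in|L'|$, and an isomorphism $\Phi$ between the classical data of $(X,L)$ and of $(X',L')$, with the following properties.
\begin{enumerate}
\item $\Phi$ identifies all descendant and twisted Gromov--Witten invariants of $X$ and $X'$ in all genera. In particular it identifies the equivariant theories of $L^\vee$ and $L'^\vee$.
\item A three-point genus-zero ambient invariant of $Z$ equals $24$, and the corresponding invariant of $Z'$ equals $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the orbifolds above and the isomorphism of Lemma~\ref{l:Phi}.

(1) The class $K_S+3H_S$ has degree $3m_i-1\ge2$ on $e_i$, and degree at least $6$ on every other irreducible curve. The same holds for $K_S+3H'_S$. On $\PP^2$ the corresponding class is $\cO(3)$. So Lemma~\ref{l:vanish} applies, and all invariants of $X$ and $X'$ of nonzero degree vanish.

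In degree zero, the maps with trivial monodromy form $X\times\Mbar_{g,p}$, with obstruction bundle $T_X\boxtimes\mathbb E^\vee$, where $\mathbb E$ is the Hodge bundle. The other maps factor through $\mathcal G$. Let $\Mbar\subset\Mbar_{g,p}(B\mu_4)$ be the locus of nontrivial torsors. Twisting $L$ by a torsor gives a map from $\mathcal G\times\Mbar$ onto the stack of these other maps, and this map is a $\mu_4$-gerbe. On $\mathcal G\times\Mbar$ the obstruction bundle is
\[
(T_\Delta\boxtimes\mathbb E_0^\vee)\oplus(L\boxtimes\mathbb E_1^\vee)\oplus(L^3\boxtimes\mathbb E_3^\vee),
\]
where the $\mathbb E_j$ are the Hurwitz--Hodge bundles. The complexes $R\pi_*f^*L^{\pm1}$ are external products of the same kind.

So every twisted invariant of degree zero is a universal linear combination of integrals over $X$ and $\Delta$ of products of the insertions with Chern classes. These are preserved by $\Phi$.

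(2) Every curve in $M$ has $H'$-degree at least $2$. So all invariants of $Z'$ of $L'$-degree $1/4$ vanish.

The curves of $H$-degree one are the curves $\ell_t=e_1\times\{t\}$ for $t\in\PP^2$. Since $H_S$ embeds $e_1$ as a line, the restriction of $a$ to $e_1\times\PP^2$ is a general form $y_0q_0(t)+y_1q_1(t)$ of bidegree $(1,2)$. Hence $Y_a$ contains exactly four lines, one over each of the four points where the conics $q_0=0$ and $q_1=0$ meet transversally.

For each of these lines, $N_{\ell/Y_a}$ is the kernel of the surjection
\[
da:N_{\ell/M}=\cO(-1)\oplus\cO^{\oplus2}\to\cO(1).
\]
Transversality of the conics says that this map is an isomorphism on $H^0$. So $N_{\ell/Y_a}$ has no cohomology. The four lines have the same class $\beta$, and Lemma~\ref{l:lines} gives $\langle\theta,\theta,\theta\rangle^Z_{0,\beta}=24$.
\end{proof}

\section{Blow-ups}\label{s:blowups}

In this section we compare the invariants of an orbifold with those of a blow-up, keeping track of the insertions that are needed. From now on all invariants have genus zero.

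Let $B$ be a smooth closed substack of an orbifold $Y$, with normal bundle $N$. Put
\[
\widetilde Y=\Bl_BY,\qquad P=\PP(N\oplus\cO),\qquad D=\PP(N).
\]
We allow $B$ to have components of codimension one or zero. The \emph{local invariants of $B\subset Y$} are the relative invariants of $(P,D)$.

The deformation to the normal cone $\Bl_{B\times0}(Y\times\A^1)$ has special fibre $\widetilde Y\cup_DP$. We use two kinds of insertion on it. An element $\gamma\in\cH(Y)[\psi]$ is extended by pullback. An element $\alpha\in\cH(B)[\psi]$ is pushed forward from the strict transform of $B\times\A^1$. On the special fibre, $\alpha$ is supported on the zero section of $P$.

For $\beta\in H_2(Y,\Q)$, write
\[
R_\beta(\gamma_1,\dots,\gamma_p\mid\eta_1,\dots,\eta_l)
\]
for the relative invariant of $(\widetilde Y,D)$ with interior insertions $\gamma_i$ pulled back from $Y$ and relative insertions $\eta_j$, summed over all classes that map to $\beta$.

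Choose an ample class $A$ on $Y$ and $\varepsilon>0$ such that $A-\varepsilon D$ is ample on $\widetilde Y$. The contact orders $k_j$ of any map contributing to $R_\beta$ satisfy
\begin{equation}\label{e:bound}
\textstyle\sum_j k_j\le (A\cdot\beta)/\varepsilon .
\end{equation}
In particular $R_\beta$ is a finite sum, and $A\cdot\beta>0$ whenever there is a relative marking.

\subsection{Fibre classes}

Let $I$ be a collection of insertions. Consider the invariants of $(P,D)$ with these interior insertions, with one relative marking, and with curve class contracted in $B$. Contract them with the edge factor of \S\ref{s:degeneration}. The result is a relative insertion for $(\widetilde Y,D)$, which we denote by
\[
w(I)\in\prod_{k>0}\cH_k(D).
\]

\begin{lemma}\label{l:onto}
For every $K$, the map $w:\cH(B)[\psi]\to\bigoplus_{k\le K}\cH_k(D)$ given by a single insertion is surjective.
\end{lemma}

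\begin{proof}
Work over one sector of $B$, of order $r$. For $i\in\frac1r\ZZ$, let $N_i\subset N$ be the eigenbundle with eigenvalue $e^{2\pi\sqrt{-1}\,i}$. Up to the inversion involution, the part of $\cH_k(D)$ lying over this sector is $H^*(\PP(N_k))$. Let $\xi$ be the hyperplane class of $\PP(N_k)$. For $\kappa\in\frac1r\ZZ_{>0}$ put
\[
p_\kappa(\psi)=\prod_{0<i<\kappa}\ \prod_{\nu}(\nu+i\psi),
\]
where $\nu$ runs over the Chern roots of $N_i$. We claim that for a class $\delta$ on the sector, the component of $w(\delta\psi^jp_\kappa)$ in $\cH_k(D)$ is
\begin{equation}\label{e:triangular}
0\quad\text{if }k<\kappa,\qquad\qquad c\,\delta\,(\xi/\kappa)^j\quad\text{if }k=\kappa,
\end{equation}
where $c$ is a nonzero constant. The classes $\delta\xi^j$ span $H^*(\PP(N_\kappa))$, so the lemma follows from the claim by triangularity.

Let $\mathcal M_k$ be the stack of relative maps to $(P,D)$ that are contracted in $B$, with one relative marking of contact order $k$ and one interior marking $x$ constrained to the zero section. Give it the Gysin pullback of the virtual class. It computes the component of $w$ in $\cH_k(D)$.

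\emph{Step 1: the shape of the maps.} The target of such a map is an expansion $P\cup P_1\cup\dots\cup P_q$, where each $P_i$ is a $\PP^1$-bundle over $D$. The normal bundle $\cO(1)$ of $D$ in $P$ is ample on the fibres of $D\to B$. So a connected piece of the curve in $P_i$ has at least as much total contact with the upper divisor as with the lower one. Equality holds only if the piece is contracted in $D$. Hence every point of the curve over $D\subset P$ is joined to the relative marking by a path that rises through the levels.

Let $C_0$ be the connected piece of the curve in $P$ that contains $x$. Since the curve is connected and has genus zero, $C_0$ has exactly one point over $D$. Every non-contracted component of $C_0$ meets $D$, so there is exactly one such component. By stability there are no contracted components. Away from $D$, the map on $C_0$ is therefore a $\mu_r$-equivariant polynomial
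\[
t\longmapsto\sum_{0<i\le k'}c_i\,t^{ri},\qquad c_i\in N_i,\quad c_{k'}\ne0,
\]
where $t=0$ is the point $x$ and $k'\le k$.

If $k'=k$, the rest of the curve is a chain of totally ramified covers of fibres with no interior markings. Stability then forces $q=0$.

\emph{Step 2: the unexpanded locus.} Let $\mathcal M_k^\circ$ be the open locus where $q=0$. The bundle $T_P(-\log D)$ is an extension of $T_B$ by $N(1)$. On $C_0$, both of these pull back to sums of line bundles of nonnegative degree. For such a line bundle $\mathcal L$ on a genus-zero curve with at most two stacky points, one of which is $x$, the pushforward of $\mathcal L(-x)$ to the coarse curve has degree at least $-1$. So $H^1(\mathcal L(-x))=H^1(\mathcal L)=0$. This is the weak convexity of \cite[\S3]{HS}. It follows that $\mathcal M_k^\circ$ is smooth of the expected dimension. Locally over the sector of $B$, it is the space of tuples $(c_i)_{0<i\le k}$ with $c_k\neq0$, modulo rescaling of $t$ and a finite group.

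\emph{Step 3: jets.} Near $x$ the universal map lands in $N\subset P$. So it defines a section of the pullback of $N$ that vanishes at $x$. Its jet modulo $t^{r\kappa}$ is a section of a vector bundle $J_\kappa$ on all of $\mathcal M_k$. The bundle $J_\kappa$ is filtered, with graded pieces $N_i\otimes(T_x^\vee)^{\otimes ri}$ for $0<i<\kappa$, where $T_x$ is the tangent line of the twisted curve. Hence $e(J_\kappa)=p_\kappa(\psi)$.

If $k<\kappa$, the jet is nowhere zero, because $c_{k'}\ne0$. This proves the first case of \eqref{e:triangular}.

If $k=\kappa$, the jet vanishes exactly on the maps $t\mapsto c_kt^{rk}$. These lie in $\mathcal M_k^\circ$, where the jet is a transverse section. Their locus maps to $\PP(N_k)$ bijectively on isomorphism classes of points. On it, $c_k$ identifies $T_x^{\otimes rk}$ with $\cO(-1)$, so $k\psi=\xi$. This proves the second case.
\end{proof}

\subsection{Inverting the degeneration formula}

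\begin{proposition}\label{p:invert}
The invariants $R_\beta(\gamma_1,\dots,\gamma_p\mid\eta_1,\dots,\eta_l)$ are computable from the invariants of $Y$ and the local invariants of $B\subset Y$. The only insertions needed on $Y$ are the $\gamma_i$ and pushforwards of elements of $\cH(B)[\psi]$.
\end{proposition}

\begin{proof}
Put $w_0=w(\varnothing)$ and define
\[
R'_\beta(\gamma\mid\eta)=\sum_{j\ge0}\frac1{j!}\,R_\beta(\gamma\mid\eta,\underbrace{w_0,\dots,w_0}_{j}).
\]
The sum is finite by \eqref{e:bound}. The same operation with $-w_0$ in place of $w_0$ recovers $R$ from $R'$. So it suffices to compute $R'$. We use lexicographic induction on $(A\cdot\beta,\,p,\,l)$.

Fix $K\ge(A\cdot\beta)/\varepsilon$. By Lemma~\ref{l:onto} there are $\alpha_j\in\cH(B)[\psi]$ such that $w(\alpha_j)=\eta_j$ in all contact orders up to $K$. By \eqref{e:triangular} we may take their coefficients to be polynomials in local invariants of class zero in $Y$. Apply the degeneration formula to
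\[
\langle\gamma_1,\dots,\gamma_p,\alpha_1,\dots,\alpha_l\rangle^Y_{0,\beta}.
\]
If every $\widetilde Y$-vertex of a tree has $A$-degree less than $A\cdot\beta$, then the contribution of the tree is computable by induction.

Otherwise one $\widetilde Y$-vertex has class $\beta$, and all other vertices have $A$-degree zero. By \eqref{e:bound} these other vertices lie in $P$, so the tree is a star. The total contribution of the stars is
\[
\sum R'_\beta\big(\gamma_{I_0}\mid w(I_1),\dots,w(I_d)\big).
\]
Here $I_0$ runs over the subsets of the $\gamma_i$, and $\{I_1,\dots,I_d\}$ runs over the partitions of the remaining insertions into nonempty sets. The unmarked leaves are accounted for by the passage from $R$ to $R'$.

If $|I_0|<p$, the term is computable by induction. If $|I_0|=p$, then $d\le l$, and the terms with $d<l$ are computable by induction. The only remaining term is $R'_\beta(\gamma_1,\dots,\gamma_p\mid\eta_1,\dots,\eta_l)$.
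\end{proof}

\begin{corollary}\label{c:up}
The invariants of $\widetilde Y$ are computable from those of $Y$ and the local invariants of $B\subset Y$ and of $D\subset\widetilde Y$.
\end{corollary}

\begin{proof}
A sector of $\widetilde Y$ is either a sector of $D$ or the blow-up of a sector of $Y$ along sectors of $B$. So $\cH(\widetilde Y)$ is spanned by pullbacks from $\cH(Y)$ and pushforwards from $\cH(D)$.

Degenerate $\widetilde Y$ to the normal cone of $D$, and extend the pushforwards so that they are supported on the $\PP^1$-bundle. The formula then involves local invariants of $D\subset\widetilde Y$, and relative invariants of $(\widetilde Y,D)$ whose interior insertions come from $Y$. A rational curve class on $\widetilde Y$ is determined by its image in $Y$ and its degrees on the components of $D$. These degrees can be read off from the relative insertions. So the relative invariants in question are among the $R_\beta$, and Proposition~\ref{p:invert} applies.
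\end{proof}

\subsection{Monodromy}

Suppose now that $B\subset Y$ vary in smooth families of closed substacks of a fixed orbifold, over a smooth connected variety $U$. Put $\Pi=\pi_1(U)$. Record curve classes by their images in the fixed orbifold, and take $A$ to be restricted from it. By deformation invariance, all the invariants above are then $\Pi$-invariant multilinear forms.

\begin{lemma}\label{l:monodromy}
The degeneration formula and Proposition~\ref{p:invert} remain valid when all insertions, both interior and relative, are required to be $\Pi$-invariant.
\end{lemma}

\begin{proof}
Consider a tree whose markings carry invariant insertions. Removing an edge disconnects it, and each half defines an invariant class in $\cH(D)$. The pairing is nondegenerate on $\cH(D)^\Pi$. So the contribution of the tree does not change if we replace the inverse of the pairing on $\cH(D)$, at this edge, by the inverse of the pairing on $\cH(D)^\Pi$. The new edge factor is again invariant, and we may repeat this at every edge. This proves the first assertion.

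The map $w$ is equivariant. So $w(I)$ is invariant when the insertions in $I$ are. Since monodromy is semisimple, the surjection of Lemma~\ref{l:onto} remains surjective on invariant classes. The proof of Proposition~\ref{p:invert} now applies without change.
\end{proof}

\section{Resolving the base locus}\label{s:resolve}

In this section we modify $(X,E)$ until the bundle is globally generated, and we describe the effect on $Z$. Let $V\subset\Gamma(X,E)$, and let $\varphi:V\otimes\cO_X\to E$ be the evaluation map.

\subsection{Elementary modifications}

Let $B\subset X$ be a smooth, closed, nowhere dense substack along which $\varphi$ has constant rank. Let $F\subset E|_B$ be the image of $\varphi|_B$. Let $\widetilde X=\Bl_BX$, with exceptional divisor $D$, and put
\[
\widetilde E=\ker\big(E|_{\widetilde X}\to(E|_B/F)|_D\big).
\]
This is a vector bundle, and $\varphi$ lifts to a map $\widetilde\varphi:V\otimes\cO_{\widetilde X}\to\widetilde E$. We call $(\widetilde X,\widetilde E)$ the \emph{modification along $B$}.

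\begin{lemma}\label{l:step}
Suppose that $s\in V$ is transverse as a section of $E$ on $X$, with zero locus $Z$, and as a section of $F$ on $B$, with zero locus $C$. Then $s$ is a transverse section of $\widetilde E$, with zero locus $\widetilde Z=\Bl_CZ$. Moreover $\widetilde Z$ meets $D$ transversally in $\PP(N_{C/Z})$, and there is an exact sequence
\begin{equation}\label{e:normal}
0\to N_{C/Z}\to N_{B/X}|_C\to(E|_B/F)|_C\to0.
\end{equation}
\end{lemma}

\begin{proof}
Work in an \'etale chart, and split $E=F'\oplus Q$ so that $F'|_B=F$. Write $s=(s',s'')$. Then $s''$ vanishes on $B$. If $\tau$ is a local equation of $D$, the induced section of $\widetilde E$ is $(s',s''/\tau)$. It has no zeros over $B\setminus C$.

At a point of $C$, the components of $s''$ have independent differentials. So they can be completed by functions $y$ to a minimal set of equations for $B$. The components of $s'$ have independent differentials along $B$. Hence $(s',s'',y)$ is part of a coordinate system in which
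\[
B=\{s''=y=0\},\qquad Z=\{s'=s''=0\}.
\]
On the charts of $\widetilde X$ where $\tau$ is a component of $s''$, the section has no zeros. On the charts where $\tau$ is a component of $y$, the functions $s'$, $s''/\tau$ and $\tau$ are part of a coordinate system, and the zero locus is the corresponding chart of the blow-up of $Z$ along $y=0$. All the assertions follow.
\end{proof}

\subsection{Resolutions}

\begin{definition}
A \emph{resolution of the base locus} is a sequence $(X_i,E_i)$, $0\le i\le m$, with the following properties. It starts at $(X,E)$. Each $(X_{i+1},E_{i+1})$ is the modification of $(X_i,E_i)$ along a centre $B_i$ that lies over the base locus. Finally, $V$ generates $E_m$.
\end{definition}

\begin{lemma}\label{l:exist}
If the base locus is nowhere dense, then it has a resolution.
\end{lemma}

\begin{proof}
We use order reduction for marked ideals \cite[Theorem~3.69]{Kol07}, in the following form. Let $\mathcal I$ be a generically nonzero ideal on a smooth variety. There is a sequence of blow-ups along smooth centres, each contained in the zero locus of the current ideal, such that the rule $\mathcal I\mapsto\mathcal I\cdot\cO(D)$ ends with the unit ideal. The construction commutes with \'etale maps, so it applies to orbifolds.

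Let $d$ be the minimal rank of $\varphi$, and suppose that $d<\rank E$. Let $\mathcal I$ be the ideal of minors of $\varphi$ of size $d+1$. Locally we can write $\varphi=\mathrm{id}_d\oplus\varphi'$, and $\mathcal I$ is generated by the entries of $\varphi'$. Along any smooth $B$ contained in the zero locus of $\mathcal I$, the map $\varphi$ has constant rank $d$. The modification along $B$ has $\widetilde\varphi=\mathrm{id}_d\oplus(\varphi'/\tau)$, so its ideal of minors is $\mathcal I\cdot\cO(D)$.

Order reduction therefore gives a sequence of modifications after which the minimal rank exceeds $d$. Repeat until it equals $\rank E$.
\end{proof}

Fix a resolution, with exceptional divisors $D_i\subset X_{i+1}$ and subbundles $F_i\subset E_i|_{B_i}$. Suppose that $V$ contains a transverse section. Let $U\subset V$ be the set of sections that are transverse on $X$ and that restrict to transverse sections of every $F_i$. It is Zariski open. It is nonempty by Bertini's theorem, because $V$ generates each $F_i$. Put $\Pi=\pi_1(U)$.

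By Lemma~\ref{l:step}, a section $s\in U$ determines zero loci $Z_i\subset X_i$ with
\[
C_i=Z_i\cap B_i,\qquad Z_{i+1}=\Bl_{C_i}Z_i,\qquad D_i'=Z_{i+1}\cap D_i=\PP(N_{C_i/Z_i}).
\]
All of these vary in smooth families over $U$.

\begin{definition}\label{d:local}
The \emph{local invariants of the resolution} are those of
\[
B_i\subset X_i,\qquad D_i\subset X_{i+1},\qquad C_i\subset Z_i,\qquad D_i'\subset Z_{i+1}.
\]
In the last two cases we take only $\Pi$-invariant insertions, and we record curve classes by their images in $X_i$ and $X_{i+1}$.
\end{definition}

By the next lemma, these insertions are restricted from spaces that do not depend on $s$. So the local invariants are independent of $s\in U$.

\begin{lemma}\label{l:ambient}
Every $\Pi$-invariant class on the sectors of $C_i$, of $D_i'$, or of the projective completions of their normal bundles, is restricted from the corresponding space for $B_i$ or $D_i$. The pushforward of $\cH(D_i')^\Pi$ to $\cH(Z_{i+1})$ consists of classes restricted from $X_{i+1}$.
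\end{lemma}

\begin{proof}
For $C_i$ this is Lemma~\ref{l:deligne}. The sectors of the other spaces are iterated projective bundles over sectors of $C_i$. By \eqref{e:normal}, they are linearly embedded in the corresponding bundles over sectors of $B_i$. The projective bundle formula is $\Pi$-equivariant, so the first assertion follows.

The intersection of $Z_{i+1}$ with $D_i$ is transverse, and it remains transverse on each sector. So pushforward from the divisor commutes with restriction to $Z_{i+1}$. This gives the second assertion.
\end{proof}

In particular, $\cH(D_i')^\Pi$ is the quotient of $\cH(D_i)$ by the radical of the pairing twisted by the Euler class of the fixed part of $E_{i+1}$. It is therefore determined by classical data that do not involve $s$. The same holds for the other spaces in the lemma.

\section{Quantum Lefschetz and quantum Serre duality}

In this section we combine the previous two sections to prove the main theorem. We then specialize to small base loci.

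\subsection{The general statement}

The classical data in the following theorem are those of the spaces $X_i,B_i,D_i$ and the bundles $E_i,F_i$.

\begin{theorem}\label{t:main}
Let $E$ be a vector bundle on an orbifold $X$. Let $V\subset\Gamma(X,E)$ have nowhere dense base locus and contain a transverse section, with zero locus $Z$. Then the genus-zero ambient invariants of $Z$ are computable from the genus-zero invariants of $X$ and the local invariants of any resolution of the base locus. The same holds with the equivariant invariants of $E^\vee$ in place of the invariants of $X$.
\end{theorem}

\begin{proof}
By deformation invariance we may assume that the section lies in $U$. Throughout the proof, the local invariants of the resolution are taken as given.

Applying Corollary~\ref{c:up} $m$ times shows that the invariants of $X_m$ are computable from those of $X$. The bundle $E_m$ is globally generated. So by Proposition~\ref{p:convex} the ambient invariants of $Z_m\subset X_m$ are computable.

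It remains to compute the ambient invariants of $Z_i\subset X_i$ from those of $Z_{i+1}\subset X_{i+1}$. Degenerate $Z_i$ to the normal cone of $C_i$. Ambient classes are $\Pi$-invariant, so Lemma~\ref{l:monodromy} applies. It expresses an ambient invariant of $Z_i$ in terms of local invariants of $C_i\subset Z_i$ and relative invariants of $(Z_{i+1},D_i')$. In these relative invariants, the interior insertions are ambient and the relative insertions are $\Pi$-invariant. Each of them is a finite sum of relative invariants with a fixed class in $H_2(X_{i+1},\Q)$.

Now apply Proposition~\ref{p:invert}, in the form given by Lemma~\ref{l:monodromy}, with $Y=Z_{i+1}$ and $B=D_i'$. Since $B$ is a divisor, $\widetilde Y=Y$. This computes the relative invariants from the local invariants of $D_i'\subset Z_{i+1}$ and from invariants of $Z_{i+1}$. The insertions needed on $Z_{i+1}$ are the given ambient ones and pushforwards of elements of $\cH(D_i')^\Pi[\psi]$. The latter are ambient by Lemma~\ref{l:ambient}. Descending induction on $i$ proves the first statement.

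For the second statement, let $\lambda$ be the equivariant parameter. Fix the curve class and the sectors of the markings. The inverse Euler class of $R\pi_*f^*E^\vee$ is then $\lambda^{-\chi}(1+O(\lambda^{-1}))$, where the rank $\chi$ is given by Riemann--Roch. So each invariant of $X$ is a coefficient of the corresponding invariant of $E^\vee$.
\end{proof}

\subsection{Small base loci}

\begin{corollary}\label{c:vanish}
In the situation of Theorem~\ref{t:main}, suppose that the coarse space of the base locus contains no rational curves. If the genus-zero invariants of $X$ vanish in nonzero degree, then so do the genus-zero ambient invariants of $Z$.
\end{corollary}

\begin{proof}
The targets of the local invariants map to the base locus. So every nonzero local invariant has class zero in $X$. By Definition~\ref{d:computable}, a monomial that contributes to an invariant of nonzero class must contain an invariant of $X$ of nonzero class.
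\end{proof}

In the examples of Theorem~\ref{t:invisible}, the section $u$ spans $\Gamma(X,L)$, and the base locus is all of $Z$.

\begin{corollary}\label{c:isolated}
Suppose that the pushforward of $E$ to the coarse space of $X$ is globally generated, and that the isotropy group $G_x$ acts nontrivially on $E_x$ at only finitely many points $x$. Let $Z$ be the zero locus of a transverse section. Then the genus-zero ambient invariants of $Z$ are computable from the genus-zero invariants of $X$. The coefficients depend only on the classical data of $(X,E)$ and of the inclusions $BG_x\subset X$, and on the representations $T_xX$ and $E_x$ of the groups $G_x$.
\end{corollary}

\begin{proof}
Take $V=\Gamma(X,E)$. By hypothesis, the image of $\varphi$ is the subsheaf of $E$ generated by all local invariant sections. So the base locus is the given finite set of points. Every local invariant has class zero in $X$, and we absorb these invariants into the coefficients. It remains to see what they depend on.

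Let $x$ be a point of the base locus, and write $G=G_x$ and $T=T_xX$. \'Etale locally on the coarse space, $(X,E)$ is isomorphic near $x$ to the linear model
\[
\big([T/G],\ [T\times E_x/G]\big),
\]
and this isomorphism matches the subsheaves generated by invariant sections. The ideals and the subbundles used in Lemma~\ref{l:exist} depend only on that subsheaf, and order reduction commutes with \'etale maps. So the centres $B_i$ over $x$, their normal bundles, and the bundles $F_i\subset E_i|_{B_i}$ are those of the linear model. Hence so are the local invariants of $B_i\subset X_i$ and $D_i\subset X_{i+1}$.

The pair $(C_i,N_{C_i/Z_i})$ depends only on a finite jet of $s$ at $x$. Consider the vector space of all such jets of $G$-equivariant maps $T\to E_x$. The jets that satisfy the transversality conditions over $x$ form a nonempty Zariski open subset, which is connected. By Lemma~\ref{l:ambient} and deformation invariance, the local invariants of $C_i\subset Z_i$ and $D_i'\subset Z_{i+1}$ also depend only on $(G,T,E_x)$.

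Finally, consider the classical data of the resolution. The blow-up formula, applied sector by sector, builds $\cH(X_{i+1})$ from $\cH(X_i)$, from the centre with its normal bundle, and from the restriction map $\cH(X_i)\to\cH(B_i)$. Classes pulled back from $X$ restrict to $B_i$ through $\cH(BG)$. Exceptional classes restrict as they do in the linear model. By induction, the classical data of the resolution are determined by the data in the statement. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
If $X$ has isolated stacky points and $A$ is an ample line bundle on its coarse space, then the two hypotheses of Corollary~\ref{c:isolated} hold for $E\otimes A^k$, for every vector bundle $E$ and all large $k$. They also hold in low degree for examples such as $\cO(7)$ on $\PP(1,1,1,1,3)$. They cannot be replaced by ampleness. The K3 orbifold of Remark~\ref{r:K3} has isolated stacky points and no genus-zero invariants of nonzero degree, while its ample curve $Z$ has $\langle\theta,\theta,\theta\rangle^Z_{0,\beta}=6$.
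\end{remark}

\begin{thebibliography}{CGIJJM}

\bibitem[AF]{AF} D.~Abramovich and B.~Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016); arXiv:1103.5132.

\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[Ca]{Cad} C.~Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. 129 (2007).

\bibitem[CDH]{CDH} B.~Chen, C.-Y.~Du and J.~Hu, \emph{Weighted blowup correspondence of orbifold Gromov--Witten invariants and applications}, arXiv:1712.01478.

\bibitem[CDW]{CDW} B.~Chen, C.-Y.~Du and R.~Wang, \emph{Orbifold Gromov--Witten theory of weighted blowups}, arXiv:2009.06144.

\bibitem[CGIJJM]{CGIJJM} T.~Coates, A.~Gholampour, H.~Iritani, Y.~Jiang, P.~Johnson and C.~Manolache, \emph{The quantum Lefschetz hyperplane principle can fail for positive orbifold hypersurfaces}, Math. Res. Lett. 19 (2012); arXiv:1202.2754.

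\bibitem[CG]{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).

\bibitem[De]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Ga]{Gat} A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002).

\bibitem[Gi]{Giv} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996).

\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem[Gu]{Gue} J.~Gu\'er\'e, \emph{Hodge--Gromov--Witten theory}, \'Epijournal G\'eom. Alg\'ebrique 10 (2026); arXiv:1908.11409.

\bibitem[HS]{HS} L.~Heath and M.~Shoemaker, \emph{Quantum Serre duality for quasimaps}, arXiv preprint (2021).

\bibitem[HLR]{HLR} J.~Hu, T.-J.~Li and Y.~Ruan, \emph{Birational cobordism invariance of uniruled symplectic manifolds}, Invent. Math. 172 (2008).

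\bibitem[IMM]{IMM} H.~Iritani, E.~Mann and T.~Mignon, \emph{Quantum Serre theorem as a duality between quantum $D$-modules}, Int. Math. Res. Not. (2016).

\bibitem[JSZ]{JSZ} F.~Janda, N.~Sultani and Y.~Zhou, \emph{Gromov--Witten invariants of non-convex complete intersections in weighted projective stacks}, arXiv:2409.06193.

\bibitem[KKP]{KKP} B.~Kim, A.~Kresch and T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).

\bibitem[Ko1]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ko2]{Kol07} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem[MP]{MP} D.~Maulik and R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).

\bibitem[Sh]{Sho} M.~Shoemaker, \emph{Narrow quantum $D$-modules and quantum Serre duality}, arXiv:1811.01888.

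\bibitem[SW]{SW} N.~Sultani and R.~Webb, \emph{Subtleties of quantum Lefschetz without convexity}, arXiv:2208.08987.

\bibitem[Ts]{Tse} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem[Wa1]{Wa19} J.~Wang, \emph{A mirror theorem for Gromov--Witten theory without convexity}, arXiv:1910.14440.

\bibitem[Wa2]{Wa23} J.~Wang, \emph{Quantum Lefschetz theorem revisited}, arXiv preprint (2023).

\end{thebibliography}

\end{document}
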